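# Finiteness in reduced products of Banach algebras: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daws and Horváth characterised Dedekind-finiteness and proper infiniteness of reduced products of Banach algebras, and stable rank one of reduced powers. They also showed that the naive form of Łoś's theorem fails for all three properties. We give short, self-contained proofs of these results. In particular, every unital Banach algebra has a sequence of equivalent norms whose reduced product is commutative and has stable rank one. This replaces their two semigroup constructions and answers one of their questions.

## 1. Results and previous proofs

Banach algebras are complex and unital, with submultiplicative norm and $\|1\|=1$. Let $\mathcal F$ be a proper filter on $\mathbb N$ containing the cofinite sets. "For most $n$" means "for all $n$ in some member of $\mathcal F$".

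The *reduced product* $(A_n)_{\mathcal F}$ is the algebra $\ell^\infty(A_n)$ of bounded sequences, modulo those tending to $0$ along $\mathcal F$. The class $[a_n]$ has norm $\limsup_{\mathcal F}\|a_n\|$. The cofinite filter gives the asymptotic sequence algebra $\operatorname{Asy}(A_n)$, and an ultrafilter gives an ultraproduct.

A Banach algebra $A$

- is *Dedekind-finite* if $ab=1$ implies $ba=1$;
- is *properly infinite* if it contains $a_1,a_2,b_1,b_2$ with $a_ib_j=\delta_{ij}1$;
- has *stable rank one* if its invertible elements are dense.

The first two definitions agree with those by idempotents in [DH]. Indeed, the idempotents equivalent to $1$ are the products $ba$ with $ab=1$. If $a_ib_i=1$ and $p_i=b_ia_i$, then $p_ip_j=b_i(a_ib_j)a_j$ and $a_ib_j=a_i(p_ip_j)b_j$, so $p_ip_j=0$ exactly when $a_ib_j=0$.

With $\inf\emptyset=\infty$, put

$$
\begin{aligned}
C_{\rm DI}(A)&=\inf\{\|a\|\|b\| : ab=1\ne ba\},\\
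C_{\rm PI}(A)&=\inf\{\|a_1\|\|b_1\|\|a_2\|\|b_2\| : a_ib_j=\delta_{ij}1\},\\
\rho_\varepsilon(a)&=\inf\{\|b^{-1}\| : b\text{ invertible},\ \|a-b\|<\varepsilon\},\\
S_\varepsilon(A)&=\sup\{\rho_\varepsilon(a):\|a\|\le1\}.
\end{aligned}
$$

Define $C'_{\rm DI}$ and $C'_{\rm PI}$ by minimising $\|ba\|$ and $\|b_1a_1\|\|b_2a_2\|$ instead. The relations $a_ib_j=\delta_{ij}1$ force $b_1a_1\neq1$ and $\|a_2\|\|b_2\|\ge1$, so $C_{\rm DI}\le C_{\rm PI}$.

The main result of [DH] is a characterisation together with counterexamples, spread over several statements. We prove both parts for all three properties.

**Theorem A (characterisation).** *Let $P=(A_n)_{\mathcal F}$.*

1. *$P$ is Dedekind-finite if and only if $C_{\rm DI}(A_n)\to\infty$ along $\mathcal F$.*
2. *$P$ is properly infinite if and only if there is $K<\infty$ with $C_{\rm PI}(A_n)\le K$ for most $n$.*
3. *$P$ has stable rank one if and only if, for each $\varepsilon>0$, there is $K<\infty$ with $S_\varepsilon(A_n)\le K$ for most $n$.*

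**Theorem B (counterexamples).**

1. *There are properly infinite, hence Dedekind-infinite, Banach algebras $A_n$ all of whose reduced products are Dedekind-finite, hence not properly infinite. One can also arrange that $C'_{\rm DI}(A_n)=C'_{\rm PI}(A_n)=1$ for all $n$.*
2. *The convolution algebra $W=\ell^1(\mathbb Z)$ has stable rank one, but neither $\ell^\infty(W)$ nor any reduced power of $W$ does.*

### The known proofs

For the cofinite filter and for ultrafilters, these results are due to Daws and Horváth, with A(3) restricted to constant sequences [DH, 5.3]. I know of no later simplification of their proofs, which run as follows.

- **A(1)** [DH, 3.1, 3.4, 3.8] lifts idempotents by a power-series functional calculus. A second argument, for ultraproducts, uses Łoś's theorem in continuous logic [DH, 3.21].
- **A(2)** [DH, 4.1, 4.2, 4.9, 4.17] lifts commuting pairs of idempotents. It then applies a quantitative form of Zemánek's lemma that close idempotents are equivalent.
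- **B(1)** [DH, 3.7, 4.11] applies Theorem A to weighted algebras of the bicyclic monoid and the Cuntz semigroup. The refinement with $C'=1$ also classifies the idempotents of two semilattice algebras and needs a perturbation argument [DH, 3.10–3.12, 4.12–4.14].
- **B(2)** [DH, 5.10] uses a homomorphism due to Daws [D, §5.4] and Draga–Kania [DK, §2.3.2]. It then invokes the structure of an ultraproduct of cyclic groups, solenoids, dimension theory and Rieffel's formula for the stable rank of $C(X)$. Draga–Kania and Kania–Maślany [KM] use ultraproducts of groups in a related way to study uniform openness of convolution.

### What is new

The first new ingredient gives the principal counterexample directly, without semigroups and without Theorem A.

**Theorem C.** *Let $A$ be any unital Banach algebra. The formula*
$$\|a\|_n=\inf_{\lambda\in\mathbb C}\big(|\lambda|+n\|a-\lambda1\|\big)$$
*defines equivalent unital Banach algebra norms on $A$. Every reduced product of the algebras $(A,\|\cdot\|_n)$ is commutative and has stable rank one.*

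This also answers negatively the third question of [DH, §6]: if $\operatorname{Asy}(A_n)$ has stable rank one, must $A_n$ have stable rank one for large $n$? The same renorming relative to a subalgebra gives the refinement in B(1), and improves the bound $(N/86)^{1/3}$ of [DH, 3.11, 4.13] to $N$.

For A(1) and A(2), we read the relations as one matrix equation $XY=I$ and lift it. No idempotent is lifted or perturbed. The correction $a\mapsto(ab)^{-1}a$ is standard, and appears in [DH, 3.21] and, in a similar form, in [DH2, §2]. The point is that its matrix version suffices. The easy converses and the diagonal argument for A(3) follow [DH], although A(3) now allows varying algebras.

For B(2), we keep Daws's homomorphism and prove what we need about it. One explicit element and Brouwer's fixed point theorem for the disc replace the remaining theory.

No result from the cited papers is assumed.

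## 2. Renorming

Let $B$ be a closed subalgebra of $A$ containing $1$, and let $t\ge1$. Define
$$\|a\|_t=\inf\{\|x\|+t\|u\| : a=x+u,\ x\in B,\ u\in A\}.$$
This is Peetre's $K$-functional for the pair $(B,A)$. It is a norm satisfying $\|a\|\le\|a\|_t\le t\|a\|$, and it agrees with the original norm on $B$.

If $a=x+u$ and $b=y+v$ with $x,y\in B$, then $ab=xy+(xv+uy+uv)$. Since $t\le t^2$,
$$\|xy\|+t\big(\|xv\|+\|uy\|+\|uv\|\big)\le(\|x\|+t\|u\|)(\|y\|+t\|v\|).\tag{1}$$
Thus $\|\cdot\|_t$ is submultiplicative, and $A_t=(A,\|\cdot\|_t)$ is a unital Banach algebra.

**Proof of Theorem C.** Take $B=\mathbb C1$. By the definition of the norms, each element of $(A_n)_{\mathcal F}$ has the form $\lambda+u$, where $\lambda=[\lambda_n1]$ with $(\lambda_n)$ bounded, and $u=[u_n]$ with $\|u_n\|=O(1/n)$. The element $\lambda$ is central. Any two elements $u,v$ of the second kind have product zero, because
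$$\|u_nv_n\|_n\le n\|u_n\|\|v_n\|=O(1/n).$$
Hence the reduced product is commutative.

Given $\varepsilon>0$, choose scalars $\mu_n$ with $|\mu_n-\lambda_n|\le\varepsilon$ and $|\mu_n|\ge\varepsilon$. Then $\mu=[\mu_n1]$ is invertible. The element $\mu+u$ is within $\varepsilon$ of $\lambda+u$ and has inverse $\mu^{-1}-\mu^{-2}u$. ∎

**Proof of B(1), first assertion.** Let $s_1,s_2$ be isometries of $\ell^2$ onto the subspaces of odd and even coordinates. Then $s_i^*s_j=\delta_{ij}1$, so $A=\mathcal B(\ell^2)$ is properly infinite. This property does not depend on the norm. Apply Theorem C, noting that commutative algebras are Dedekind-finite. ∎

None of these $A_n$ has stable rank one. Indeed, if $b$ is close to $s_1$, then $s_1^*b$ is invertible while $s_1^*$ is not, so $b$ is not invertible. This answers the question quoted above.

The refinement in B(1) uses the following estimate.

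**Lemma 1.** *If $B$ is Dedekind-finite, then $C_{\rm DI}(A_t)\ge t$.*

*Proof.* Suppose $ab=1$ and $\|a\|_t\|b\|_t<t$. Choose decompositions for which the right side of (1) is less than $t$. Then both
$$1-xy=xv+uy+uv\qquad\text{and}\qquad 1-ay=xv+uv$$
have original norm less than $1$. So $xy$ is invertible in $B$, and $ay$ is invertible in $A$. The first fact makes $y$ left invertible in $B$, hence invertible. The second then makes $a$ invertible, so $ba=1$. ∎

**Proof of B(1), second assertion.** In $A=\mathcal B(\ell^2)$, let $B$ be the commutative algebra spanned by the complementary projections $p_i=s_is_i^*$. Then $\|p_i\|_n=1$. Nonzero idempotents have norm at least $1$, so $C'_{\rm DI}(A_n)=C'_{\rm PI}(A_n)=1$. Lemma 1 gives $C_{\rm DI}(A_n)\ge n$. Every reduced product is therefore Dedekind-finite by A(1), which is proved in §3. ∎

**The original examples.** Lemma 1 also covers the particular algebras of [DH]. Let $S$ be the bicyclic monoid or the Cuntz semigroup, and let $A=\ell^1(S)$, with any semigroup zero identified with $0$. The idempotents of $S$ commute, so their closed span $B$ is a commutative subalgebra.

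Let $\omega\ge1$ be a weight that is at least $N\ge1$ off the idempotents. Splitting $f\in\ell^1(S,\omega)\subseteq A$ into its parts on and off the idempotents gives $\|f\|_N\le\|f\|_\omega$. Hence
$$C_{\rm PI}(\ell^1(S,\omega))\ge C_{\rm DI}(\ell^1(S,\omega))\ge N.$$

## 3. Proof of Theorem A

In this section $(A_n)$ is arbitrary and $P=(A_n)_{\mathcal F}$.

**Lemma 2.** *Elements $a_1,\dots,a_m,b_1,\dots,b_m\in P$ with $a_ib_j=\delta_{ij}1$ have bounded representatives satisfying the same equations for most $n$.*

*Proof.* Give matrices over $A_n$ the submultiplicative norm $\|(c_{ij})\|=\max_i\sum_j\|c_{ij}\|$. Lift the column $(a_i)$ and the row $(b_j)$ to bounded sequences $X_n$ and $Y_n$. The $m\times m$ matrices $U_n=X_nY_n$ satisfy $\|U_n-I\|\to0$ along $\mathcal F$.

For most $n$ we have $\|U_n-I\|\le\frac12$. The Neumann series then shows that $U_n$ is invertible and $\|U_n^{-1}-I\|\le2\|U_n-I\|$. For these $n$, replace $X_n$ by $U_n^{-1}X_n$. The new sequence is bounded, represents the same column, and satisfies $X_nY_n=I$ for most $n$. ∎

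**Proof of A(1).** Suppose $C_{\rm DI}(A_n)\to\infty$ along $\mathcal F$, and let $ab=1$ in $P$. Lemma 2 gives bounded representatives with $a_nb_n=1$ for most $n$. Also $\|a_n\|\|b_n\|<C_{\rm DI}(A_n)$ for most $n$. Thus $b_na_n=1$ for most $n$, and $ba=1$.

Conversely, suppose $P$ is Dedekind-finite. Fix $K$, and put $E=\{n:C_{\rm DI}(A_n)<K\}$. For $n\in E$, choose $a_nb_n=1\ne b_na_n$, scaled so that $\|a_n\|=1$ and $\|b_n\|<K$. Elsewhere put $a_n=b_n=1$. Then $[a_n][b_n]=1$, so $[b_n][a_n]=1$, and $\|1-b_na_n\|<1$ for most $n$. For $n\in E$, however, $1-b_na_n$ is a nonzero idempotent and has norm at least $1$. So most $n$ lie outside $E$. ∎

**Proof of A(2).** The forward implication is Lemma 2 with $m=2$.

Conversely, wherever $C_{\rm PI}(A_n)\le K$, choose four witnesses whose norms have product less than $K+1$. Scale the two pairs so that both $a_i$ have norm $1$. Both $b_i$ then have norm at least $1$, and hence less than $K+1$. Using zeros at the other indices gives four bounded sequences, whose classes show that $P$ is properly infinite. ∎

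**Proof of A(3).** Suppose the bounds hold, and fix $\varepsilon>0$ with its bound $K$. By scaling, it suffices to approximate classes $[a_n]$ with all $\|a_n\|\le1$. Wherever $S_\varepsilon(A_n)\le K$, choose an invertible $b_n$ with $\|a_n-b_n\|<\varepsilon$ and $\|b_n^{-1}\|\le K+1$. Elsewhere put $b_n=1$. Then $[b_n]$ is invertible and within $\varepsilon$ of $[a_n]$.

Conversely, suppose $P$ has stable rank one, and fix $\varepsilon>0$. Choose $a_n$ in the unit ball of $A_n$ with
$$\rho_\varepsilon(a_n)\ge\min\{S_\varepsilon(A_n),n\}-1.$$
Take an invertible $[b_n]$ at distance less than $\varepsilon$ from $[a_n]$, with inverse $[c_n]$. For most $n$, we have $\|a_n-b_n\|<\varepsilon$, and both $b_nc_n$ and $c_nb_n$ are within $\frac12$ of $1$. For these $n$, the element $b_n$ is invertible and
$$\|b_n^{-1}\|=\|c_n(b_nc_n)^{-1}\|\le K:=2\sup_j\|c_j\|.$$
So $\min\{S_\varepsilon(A_n),n\}\le K+1$ for most $n$. Since most $n$ exceed $K+1$, the result follows. ∎

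### Consequences

The other transfer statements of [DH] follow quickly.

**General sequences.** Reduced products of Dedekind-finite algebras are Dedekind-finite. If $P$ is properly infinite, so are most $A_n$. If every $A_n$ and $\operatorname{Asy}(A_n)$ have stable rank one, so does $\ell^\infty(A_n)$. To see the last claim, follow the first half of the proof of A(3), choosing any invertible $\varepsilon$-approximants at the finitely many exceptional indices.

**Constant sequences.** Dedekind-finiteness and proper infiniteness pass in both directions between $A$ and its reduced powers. A reduced power has stable rank one exactly when every $S_\varepsilon(A)$ is finite. In that case there are no exceptional indices, so $\ell^\infty(A)$ and $A$ have stable rank one. Conversely, stable rank one passes from $\ell^\infty(A)$ to its quotients.

**$C^*$-algebras.** Polar decomposition makes the bounds automatic. If a row $Y$ has a left inverse $X$, then $I=Y^*X^*XY\le\|X^*X\|\,Y^*Y$, so $Y^*Y$ is invertible. The entries of $Y(Y^*Y)^{-1/2}$ are then isometries with orthogonal ranges. If $Y$ is a single noninvertible element, the resulting isometry is noninvertible. Hence $C_{\rm DI},C_{\rm PI}\in\{1,\infty\}$.

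If $c$ is invertible and $\|a-c\|<\varepsilon/2$, write $c=w|c|$ with $w$ unitary. The element $w(|c|+\frac\varepsilon2 1)$ shows that $\rho_\varepsilon(a)\le2/\varepsilon$. So stable rank one implies $S_\varepsilon\le2/\varepsilon$. By Theorem A, neither phenomenon in Theorem B occurs for $C^*$-algebras.

## 4. Proof of Theorem B(2)

View $W$ as the algebra of absolutely convergent Fourier series on $\mathbb T$. Laurent polynomials $p$ are dense in $W$. The curve $p(\mathbb T)$ has area zero, so there are arbitrarily small $\lambda\notin p(\mathbb T)$. For such $\lambda$, the function $1/(p-\lambda)$ is holomorphic near $\mathbb T$, so its Laurent coefficients are summable. Thus $p-\lambda$ is invertible in $W$, and $W$ has stable rank one.

Extend $\mathcal F$ to an ultrafilter $\mathcal U$. The ultrapower $W_{\mathcal U}$ is a quotient of both $W_{\mathcal F}$ and $\ell^\infty(W)$. It therefore suffices to find a ball of noninvertible elements in $W_{\mathcal U}$. From now on, "most" refers to $\mathcal U$.

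**Step 1: Daws's homomorphism.** Let $G$ be the group of all integer sequences, modulo equality for most $n$. For $k=[k_n]\in G$ and $x=[x_n]\in W_{\mathcal U}$, put
$$e_k=[\delta_{k_n}]\in W_{\mathcal U},\qquad (Dx)(k)=\lim_{\mathcal U}x_n(k_n).$$
Finitely many distinct elements of $G$ have distinct $n$th terms for most $n$. Hence $\sum_k|(Dx)(k)|\le\|x\|$, so $D:W_{\mathcal U}\to\ell^1(G)$ is a linear contraction. Directly from the definitions, $De_k=\delta_k$ and $D(e_ky)=\delta_k*Dy$.

To see that $D$ is multiplicative, write
$$x=\sum_k(Dx)(k)\,e_k+r,\qquad r=[r_n].$$
Then $Dr=0$. Evaluating $Dr$ at a sequence $(k_n)$ with $|r_n(k_n)|=\|r_n\|_\infty$ gives $\lim_{\mathcal U}\|r_n\|_\infty=0$. Since $\|r_n*y_n\|_\infty\le\|r_n\|_\infty\|y_n\|_1$, we have $D(ry)=0$ for every $y$. Therefore
$$D(xy)=\sum_k(Dx)(k)\,\delta_k*Dy=Dx*Dy.$$

**Step 2: a disc of characters.** The elements $g=[1,1,1,\dots]$ and $h=[1,2,3,\dots]$ of $G$ are linearly independent over $\mathbb Z$. Homomorphisms into the divisible group $\mathbb R$ extend from subgroups of abelian groups. So there are additive maps $\alpha,\beta:G\to\mathbb R$ with
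$$\alpha(g)=\beta(h)=1,\qquad\alpha(h)=\beta(g)=0.$$
For $z=s+it$ in the closed unit disc, define
$$\chi_z(x)=\sum_{k\in G}(Dx)(k)\exp\big(i\alpha(k)\arcsin s+i\beta(k)\arcsin t\big).$$
The exponential is a character of the group $G$. By Step 1, $\chi_z:W_{\mathcal U}\to\mathbb C$ is therefore a contractive unital homomorphism. For fixed $x$, the series converges uniformly in $z$, so $z\mapsto\chi_z(x)$ is continuous.

**Step 3: a fixed point.** Let
$$f=\frac{e_g-e_{-g}}{2i}+\frac{e_h-e_{-h}}{2}.$$
This is the class of the sequence of functions $\sin\theta+i\sin n\theta$, and it satisfies $\chi_z(f)=s+it=z$. If $\|f-x\|\le1$, then
$$z\longmapsto\chi_z(f-x)=z-\chi_z(x)$$
maps the closed unit disc continuously into itself. By Brouwer's theorem it has a fixed point $z$. There $\chi_z(x)=0$, so $x$ is not invertible. Thus the closed ball of radius $1$ about $f$ contains no invertible element. ∎
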